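\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\der}{\mathrm{d}}
\newcommand{\Q}{\mathbb{R}^{2}_{>0}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{A short proof of the fast fusion limit in a two-dimensional coagulation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cristian and Vel\'azquez proved that a coagulation model for particles with a volume $v$ and a surface area $a$ reduces to Smoluchowski's equation when the particles relax quickly to spheres. We give a short, self-contained proof of their theorem. The concentration on spherical particles, originally obtained from a regularised dual equation, follows here from one linear differential inequality, which we find by testing the equation with $1-(36\pi)^{1/3}v^{2/3}/a$. The solutions are constructed by an explicit scheme with a single parameter. No condition on the derivative of the fusion kernel is needed, and the limit of negligible fusion is covered as well.
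\end{abstract}

\tableofcontents

\section{Introduction}

Smoluchowski's coagulation equation describes a particle by its volume alone. This is appropriate if two particles which stick together become a sphere before their next collision. The model of Koch and Friedlander \cite{KF} does not presuppose this, and keeps track of the surface area $a$ as well as the volume $v$. In the form studied by Cristian and Vel\'azquez \cite{CV,CV2}, it reads
\begin{equation}\label{model}
\partial_t f_\Lambda+\frac1\Lambda\,\partial_a\big[r(a,v)(c_0v^{2/3}-a)f_\Lambda\big]=\KK[f_\Lambda],\qquad c_0:=(36\pi)^{1/3}.
\end{equation}
The operator $\KK$, defined in \eqref{coag} below, accounts for the collisions
\[
(a,v)+(a',v')\longrightarrow(a+a',v+v'),
\]
which occur at a rate $K(a,v,a',v')$. The transport term models fusion. It lowers the area of a particle, at the rate $r/\Lambda$, towards the area $c_0v^{2/3}$ of the sphere with the same volume.

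The main result of \cite{CV} (Theorem 1.4, Lemma 1.7 and Theorem 1.10 there) concerns the limit $\Lambda\to0$. It states that \eqref{model} has solutions with moments bounded uniformly in $\Lambda$, that a subsequence converges at every positive time to a measure $F(v,t)\delta(a-c_0v^{2/3})$, and that $F$ solves Smoluchowski's equation. Our goal is to give a simpler proof of all of these statements.

In \cite{CV}, the concentration on the curve $\{a=c_0v^{2/3}\}$ is proved by duality. The fusion kernel is regularised and the backward transport equation is solved. One then locates the support of the dual solution, proves that its derivative decays exponentially, and estimates the error caused by the regularisation. These steps use a differential inequality for $r$ and a high moment in $a$. They are followed by two equicontinuity arguments and by a splitting of the coagulation integral into several regions. The solutions are constructed with three truncation parameters, and the underlying fixed point argument and the high moment estimates are referred to \cite{CV2}.

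We replace the duality argument by the single test function
\begin{equation}\label{psi}
\psi(a,v):=1-\frac{c_0v^{2/3}}{a}.
\end{equation}
For particles which satisfy the isoperimetric inequality, $\psi$ takes values in $[0,1)$ and vanishes exactly on spheres. Testing \eqref{model} with it gives
\begin{equation}\label{key}
\frac{\der}{\der t}\int\psi f_\Lambda=\int\psi\,\KK[f_\Lambda]-\frac1\Lambda\int r(1-\psi)\,\psi f_\Lambda .
\end{equation}
The first term on the right is bounded because $\psi$ is bounded, and the factor $r(1-\psi)$ has a positive lower bound on every compact set. Gronwall's inequality then shows that $\int\psi f_\Lambda\to0$ at each positive time. We may therefore replace $f_\Lambda$ by its projection onto the curve. Fusion does not change this projection, so its equicontinuity in time is immediate. To construct the solutions, we alternate explicit Euler steps for coagulation and for fusion. No characteristics or fixed points are involved, and $r$ only has to be continuous.

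Several ingredients come from earlier work. The uniform bound on the coagulation term and the use of test functions of $v$ alone to remove the fusion term are taken from \cite{CV}. Identity \eqref{key} is a bounded variant of the dissipation of total area noted in the introduction of \cite{CV2}, and $1-\psi$ is Wadell's sphericity \cite{Wadell}. Controlling a stiff term by a quantity which it dissipates is a classical idea for relaxation limits, see for instance \cite{CLL}. Subadditive weights for measure solutions appear in \cite{Norris}, and our estimates for the volume moments are the usual ones, see \cite{BLL}. The construction is the Euler--Peano polygon method combined with operator splitting. Time-explicit finite volume schemes have been shown to converge for coagulation--fragmentation equations in \cite{BF}, and for a two-variable coagulation equation with transport in \cite{HS}.

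More recently, a related singular limit for a spatially inhomogeneous model has been studied in \cite{CV3}, and measure solutions of a one-dimensional coagulation--transport equation have been constructed by a fixed point argument in \cite{ALS}. We know of no earlier proof of the fast fusion limit other than that of Cristian and Vel\'azquez.

\subsection{Notation and plan of the paper}

We use the following conventions.
\begin{itemize}
\item Points of $\Q:=(0,\infty)^2$ are written $\eta=(a,v)$. We set
\[
S:=\{\eta\in\Q: a\ge c_0v^{2/3}\},\qquad m(\eta):=a+v+v^{-1},\qquad b(\eta):=r(\eta)(a-c_0v^{2/3}).
\]
The sets $S_M:=S\cap\{m\le M\}$ are compact subsets of $\Q$.
\item $\mathscr M^I_+$ is the set of non-negative Radon measures on $\Q$ carried by $S$. We write $\pr g\varphi:=\int\varphi\,\der g$ and $\|\varphi\|:=\sup_S|\varphi|$. The image of $g$ under a map $\Phi$ is $\Phi_\#g$.
\item For $A>0$, we give
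\[
X_A:=\{g\in\mathscr M^I_+:\pr gm\le A\}
\]
the narrow topology, that is, the topology of convergence against the space $C_b(S)$ of bounded continuous functions. Every $g\in X_A$ satisfies
\begin{equation}\label{tight}
g(S)\le A,\qquad g(S\setminus S_M)\le A/M .
\end{equation}
\item With $\chi_\varphi(\eta,\eta'):=\varphi(\eta+\eta')-\varphi(\eta)-\varphi(\eta')$, the coagulation operator is
\begin{equation}\label{coag}
\pr{\KK[g]}\varphi:=\frac12\iint K(\eta,\eta')\chi_\varphi(\eta,\eta')\,g(\der\eta)g(\der\eta').
\end{equation}
We write $\KK_N$ for the operator with kernel $K_N:=\min\{K,N\}$, so that $\KK_\infty=\KK$.
\end{itemize}

The results are stated in Subsection \ref{setting}. In Subsection \ref{seclimit} we construct the solutions and their limit as $\Lambda\to0$, and in Subsection \ref{secreduction} we derive the equation for this limit. Section \ref{secslow} treats $\Lambda\to\infty$. Besides basic measure theory, we use only the compactness theorems of Prokhorov and Arzel\`a--Ascoli.

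\subsection{Setting and main results}\label{setting}

Throughout the paper, $r:\Q\to(0,\infty)$ is continuous, and $K$ is continuous with
\begin{equation}\label{kernel}
0\le K(\eta,\eta')=K(\eta',\eta)\le K_0\big(v^{-\alpha}v'^{\beta}+v'^{-\alpha}v^{\beta}\big),\qquad 0<\alpha<\beta<1 .
\end{equation}
All of this is assumed in \cite{CV}, from which we also take the notion of solution.

\begin{defi}\label{defsol}
Let $\Lambda>0$ and $f_{\rm in}\in\mathscr M^I_+$. A weakly-$*$ continuous map $f:[0,\infty)\to\mathscr M^I_+$ is a \emph{weak solution} of \eqref{model} with initial value $f_{\rm in}$ if $\pr{f(t)}{v^{-\alpha}+v^\beta}$ is locally bounded in $t$ and
\begin{equation}\label{weak}
\pr{f(t)}{\varphi(t)}=\pr{f_{\rm in}}{\varphi(0)}+\int_0^t\Big[\pr{\KK[f(s)]}{\varphi(s)}+\pr{f(s)}{\partial_s\varphi(s)-\Lambda^{-1}b\,\partial_a\varphi(s)}\Big]\der s
\end{equation}
for all $t\ge0$ and $\varphi\in C^1_c(\Q\times[0,\infty))$.
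\end{defi}

\begin{teo}\label{thmexist}
Let $f_{\rm in}\in X_A$. For each $\Lambda>0$ there is a weak solution $f_\Lambda\in C([0,\infty);X_A)$ with initial value $f_{\rm in}$, and these solutions have the following property. Let $q\in\mathbb R$ and $p\ge2$, and let $w$ be either $v^q$ or $a^p+v^p+v^{-p}$. If $\pr{f_{\rm in}}w<\infty$, then
\[
\sup_{\Lambda>0}\ \sup_{t\in[0,T]}\pr{f_\Lambda(t)}w<\infty\qquad\text{for every }T>0 .
\]
\end{teo}

\subsection*{The case of fast fusion}

Here we write $\epsilon$ for $\Lambda$. The next two theorems apply to any solutions which satisfy \eqref{hyp}, however they were constructed.

\begin{teo}\label{thmlimit}
Let $A,T>0$. For $\epsilon\in(0,1)$, let $f_\epsilon$ be a weak solution with $\Lambda=\epsilon$ and initial value $f_{\rm in}$ such that
\begin{equation}\label{hyp}
f_\epsilon(t)\in X_A\ \text{ for all }t\in[0,T],\qquad \int_0^T\pr{f_\epsilon(t)}r\,\der t<\infty .
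\end{equation}
Then every sequence $\epsilon\to0$ has a subsequence for which there is $\overline f\in C([0,T];X_A)$ such that $f_\epsilon(t)\to\overline f(t)$ in $X_A$, uniformly on $[\tau,T]$ for every $\tau\in(0,T]$. Moreover, there is a narrowly continuous family $(F(t))_{t\in[0,T]}$ of finite non-negative measures on $(0,\infty)$ such that $\overline f=F(v,t)\delta(a-c_0v^{2/3})$, that is,
\begin{equation}\label{dirac}
\pr{\overline f(t)}\varphi=\int\varphi(c_0v^{2/3},v)\,F(\der v,t),\qquad\varphi\in C_b(S).
\end{equation}
\end{teo}

\begin{teo}\label{thmsmol}
In the situation of Theorem \ref{thmlimit}, let $\xi_\epsilon:(0,\infty)\to[0,1]$ be continuous and equal to $1$ on $(0,\epsilon^{-2}]$, for instance $\xi_\epsilon\equiv1$. Let $F_\epsilon(t)$ be the volume marginal of $\xi_\epsilon(a)f_\epsilon(t)$. Along the same subsequence, $F_\epsilon(t)\to F(t)$ narrowly for every $t\in[0,T]$. The measure $F(0)$ is the volume marginal of $f_{\rm in}$, and for all $\phi\in C_b((0,\infty))$ and $t\in[0,T]$,
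\begin{multline}\label{smol}
\pr{F(t)}\phi=\pr{F(0)}\phi+\frac12\int_0^t\iint K(c_0v^{2/3},v,c_0v'^{2/3},v')\\
\times\big[\phi(v+v')-\phi(v)-\phi(v')\big]F(\der v,s)F(\der v',s)\,\der s .
\end{multline}
\end{teo}

These theorems contain the main result of \cite{CV}, including its extension to arbitrary families of solutions with bounded moments \cite[Remark 1.6]{CV}.

\begin{cor}\label{corCV}
Suppose that $r\le R_1a^\mu v^\sigma$ with $R_1,\mu>0$ and $\sigma\in\mathbb R$, and put
\[
W:=v^{-\mu-3}+v^{\mu+3}+v^{\sigma(\mu+3)}+a^{\mu+3}.
\]
Let $T>0$, and let $f_{\rm in}\in\mathscr M^I_+$ satisfy $\pr{f_{\rm in}}W<\infty$. Then there are weak solutions $f_\epsilon$ with initial value $f_{\rm in}$ such that
\begin{equation}\label{Wbound}
\sup_{\epsilon\in(0,1)}\ \sup_{t\in[0,T]}\pr{f_\epsilon(t)}W<\infty ,
\end{equation}
and the conclusions of Theorems \ref{thmlimit} and \ref{thmsmol} hold for every such family.
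\end{cor}

\begin{proof}
Let $p=\mu+3$. We have $W\ge1$, and each of $a$, $v$, $v^{-1}$, $v^\sigma$ is at most $W^{1/p}$. Hence $m\le3W$ and $r\le R_1W^{(\mu+1)/p}\le R_1W$. Thus Theorem \ref{thmexist}, with $q=\sigma p$, gives solutions satisfying \eqref{Wbound}, and \eqref{Wbound} implies \eqref{hyp}.
\end{proof}

\begin{rmk}
The case $\mu\le0$, stated in \cite[Remark 1.5]{CV}, is also included. In that case $r\le R_1c_0^\mu v^{q}$ on $S$, where $q=\sigma+2\mu/3$. If $\pr{f_{\rm in}}{m+v^q}<\infty$, the solutions of Theorem \ref{thmexist} therefore satisfy \eqref{hyp}. In neither case do we use the conditions on $\partial_ar$ or the power law lower bounds on $K$ and $r$ imposed in \cite{CV}.
\end{rmk}

\begin{rmk}
The limit equations displayed in Theorems 1.10 and 1.12 of the arXiv version of \cite{CV} lack the factor $\frac12$. This is a misprint: the factor is present in the definition of $\KK$ and in the derivation of the one-dimensional equation given there.
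\end{rmk}

\subsection*{The case of negligible fusion}

\begin{teo}\label{thmslow}
Let $A,T>0$. For $\Lambda>1$, let $f_\Lambda$ be a weak solution with initial value $f_{\rm in}$ and with values in $X_A$ on $[0,T]$. Then every sequence $\Lambda\to\infty$ has a subsequence along which $f_\Lambda$ converges in $C([0,T];X_A)$. The limit $\underline f$ satisfies
\begin{equation}\label{pure}
\pr{\underline f(t)}\varphi=\pr{f_{\rm in}}\varphi+\int_0^t\pr{\KK[\underline f(s)]}\varphi\,\der s,\qquad\varphi\in C_b(S),\ t\in[0,T].
\end{equation}
If $\pr{f_\Lambda(t)}{m^2}$ is bounded uniformly in $\Lambda$ and $t\in[0,T]$, then $\underline f$ conserves the total area and the total volume.
\end{teo}

Together with Theorem \ref{thmexist} for $p=\mu+2$ and $q=\sigma p$, this gives \cite[Theorem 1.12 and Remark 1.13]{CV}.

\section{The case of fast fusion}

\subsection{Existence of solutions and of their limit for fast fusion}\label{seclimit}

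We first state the two results on which the argument rests. The lemma justifies each of our passages to the limit, and the proposition takes the place of the dual equation.

\begin{lem}[Compactness and continuity]\label{lemX}
Let $A>0$ and $L:=3K_0A^2$.
\begin{enumerate}
\item[(i)] $X_A$ is convex and compact. If $(\varphi_j)_{j\ge1}\subset C^1_c(\Q)$ is a dense sequence in the unit ball of $C_0(\Q)$, the topology of $X_A$ is given by the metric
\[
d(g,g'):=\sum_{j\ge1}2^{-j}|\pr{g-g'}{\varphi_j}| .
\]
\item[(ii)] Let $I$ be $[0,T]$ or $[0,\infty)$, and let $g_n:I\to X_A$. Suppose that, for each $\varphi\in C^1_c(\Q)$, the functions $t\mapsto\pr{g_n(t)}\varphi$ are Lipschitz uniformly in $n$. Then a subsequence converges locally uniformly to an element of $C(I;X_A)$.
\item[(iii)] For $\varphi\in C_b(S)$ and $N\in(0,\infty]$, the function $g\mapsto\pr{\KK_N[g]}\varphi$ is continuous on $X_A$ and bounded in absolute value by $L\|\varphi\|$. As $N\to\infty$, it converges to $\pr{\KK[g]}\varphi$ uniformly on $X_A$.
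\end{enumerate}
\end{lem}

\begin{prop}[Concentration on spheres]\label{propconc}
Let $f_\epsilon$ be as in Theorem \ref{thmlimit}.
\begin{enumerate}
\item[(i)] If $\varphi\in C^1(\Q)$ and $\|\varphi\|+\|a\,\partial_a\varphi\|<\infty$, then for $t\in[0,T]$,
\begin{equation}\label{weak2}
\pr{f_\epsilon(t)}\varphi=\pr{f_{\rm in}}\varphi+\int_0^t\Big[\pr{\KK[f_\epsilon(s)]}\varphi-\frac1\epsilon\pr{f_\epsilon(s)}{b\,\partial_a\varphi}\Big]\der s .
\end{equation}
\item[(ii)] Let $\psi$ be as in \eqref{psi}, let $S_M\neq\emptyset$, and put $\kappa_M:=\min_{S_M}r(1-\psi)>0$. Then
\begin{equation}\label{conc}
0\le\pr{f_\epsilon(t)}\psi\le\frac AM+\frac{L\epsilon}{\kappa_M}+Ae^{-\kappa_Mt/\epsilon},\qquad t\in[0,T].
\end{equation}
In particular, $\pr{f_\epsilon(t)}\psi\to0$ as $\epsilon\to0$, uniformly on $[\tau,T]$ for every $\tau\in(0,T]$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Lemma \ref{lemX}]
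(i) Convexity is clear. For continuous $w\ge0$, the map $g\mapsto\pr gw=\sup_n\pr g{\min\{w,n\}}$ is narrowly lower semicontinuous. Hence $X_A$ is closed, and it is compact by \eqref{tight} and Prokhorov's theorem. The identity map from $X_A$ to $(X_A,d)$ is a continuous bijection from a compact space to a metric space, so it is a homeomorphism.

(ii) We have $d(g_n(t),g_n(s))\le\sum_j2^{-j}\min\{C_j|t-s|,2A\}$ with $C_j$ independent of $n$. The sequence is thus equicontinuous, and the Arzel\`a--Ascoli theorem applies.

(iii) By \eqref{kernel}, $K\le2K_0(mm')^\beta\le2K_0mm'$, where $m':=m(\eta')$. Since $|\chi_\varphi|\le3\|\varphi\|$, the bound follows. For finite $N$, continuity holds because $K_N\chi_\varphi$ is bounded and continuous, and $g\mapsto g\otimes g$ is narrowly continuous. Finally,
\[
0\le K-K_N\le N^{1-1/\beta}K^{1/\beta}\le N^{1-1/\beta}(2K_0)^{1/\beta}\,mm' .
\]
As $\beta<1$, this gives the uniform convergence, and hence the continuity for $N=\infty$.
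\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexist}]
\textbf{Step 1. The scheme.} Fix $\Lambda>0$. For $h\in\{1,\frac12,\frac13,\dots\}$, let $N:=1/(hA)$ and define a continuous map $\Phi_h:S\to S$ by
\[
\Phi_h(a,v):=\Big(a-\min\big\{h\Lambda^{-1}b(a,v),\ a-c_0v^{2/3},\ 1\big\},\ v\Big).
\]
We set
\begin{equation}\label{scheme}
g_0:=f_{\rm in},\qquad g_{k+1}:=(\Phi_h)_\#\big(g_k+h\,\KK_N[g_k]\big),
\end{equation}
and check by induction that $g_k\in X_A$. The signed measure $\KK_N[g_k]$ is a gain term minus a loss term. The gain term is the image of $\frac12K_N\,g_k\otimes g_k$ under addition. It is carried by $S$ because $v^{2/3}$ is subadditive. The loss term has density $\int K_N(\cdot,\eta')g_k(\der\eta')\le NA=1/h$ with respect to $g_k$. Therefore $g_k+h\KK_N[g_k]$ and $g_{k+1}$ are finite non-negative measures on $S$.

If $w\ge0$ is continuous, non-decreasing in $a$ and $g_k$-integrable, then $w\circ\Phi_h\le w$, and so
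\begin{equation}\label{step}
\pr{g_{k+1}}w\le\pr{g_k}w+hJ_k(w),\qquad J_k(w):=\frac12\iint K\max\{\chi_w,0\}\,\der g_k\der g_k .
\end{equation}
Since $\chi_m\le0$, we obtain $g_{k+1}\in X_A$. Let $f^h:[0,\infty)\to X_A$ be the piecewise affine curve with nodes $f^h(kh)=g_k$.

\smallskip
\textbf{Step 2. The limit $h\to0$.} Let $\varphi\in C^1_c(\Q)$ be supported in $\{m\le M\}$. Then
\[
h^{-1}(\varphi\circ\Phi_h-\varphi)\longrightarrow-\Lambda^{-1}b\,\partial_a\varphi\qquad\text{uniformly on }S .
\]
Indeed, both sides vanish on $S\setminus S_{M+1}$, because $m\circ\Phi_h\ge m-1$. On $S_{M+1}$ the functions $r$ and $b$ are bounded, so for small $h$ the minimum defining $\Phi_h$ equals $h\Lambda^{-1}b$, and we use the uniform continuity of $\partial_a\varphi$. Together with Lemma \ref{lemX}(iii), this gives
\[
\frac{\pr{g_{k+1}-g_k}\varphi}h=\pr{\KK_N[g_k]}{\varphi\circ\Phi_h}+\Big\langle g_k,\frac{\varphi\circ\Phi_h-\varphi}h\Big\rangle=G_\varphi(g_k)+o(1)
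\]
as $h\to0$, uniformly in $k$, where
\[
G_\varphi(g):=\pr{\KK[g]}\varphi-\Lambda^{-1}\pr g{b\,\partial_a\varphi}.
\]
The function $G_\varphi$ is continuous on $X_A$, is linear in $\varphi$, and satisfies
\begin{equation}\label{Gbound}
|G_\varphi|\le L\|\varphi\|+A\Lambda^{-1}\|b\,\partial_a\varphi\| .
\end{equation}
By Lemma \ref{lemX}(ii), a subsequence of $f^h$ converges locally uniformly to some $f_\Lambda\in C([0,\infty);X_A)$. Along it, $g_{\lfloor s/h\rfloor}\to f_\Lambda(s)$ for every $s$, and dominated convergence yields
\[
\pr{f_\Lambda(t)-f_{\rm in}}\varphi=\lim_{h\to0}\int_0^tG_\varphi(g_{\lfloor s/h\rfloor})\,\der s=\int_0^tG_\varphi(f_\Lambda(s))\,\der s .
\]
For a time-dependent test function $\varphi$, it follows that $(t,s)\mapsto\pr{f_\Lambda(t)}{\varphi(s)}$ has the continuous partial derivatives $G_{\varphi(s)}(f_\Lambda(t))$ and $\pr{f_\Lambda(t)}{\partial_s\varphi(s)}$. The chain rule on the diagonal $s=t$ gives \eqref{weak}. Since $v^{-\alpha}+v^\beta\le2m$, the curve $f_\Lambda$ is a weak solution.

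\smallskip
\textbf{Step 3. Moments.} In this step, constants do not depend on $h$, $k$ or $\Lambda$. To bound the moment with weight $w=v^q$ or $w=a^p$, it suffices to show that
\begin{equation}\label{Jbound}
J_k(w)\le C_T\big(1+\pr{g_k}w\big)\qquad\text{for }kh\le T .
\end{equation}
Indeed, iterating \eqref{step} then gives $\pr{f^h(t)}w\le e^{C_T(T+1)}(1+\pr{f_{\rm in}}w)$ on $[0,T]$, and this bound passes to $f_\Lambda$ by lower semicontinuity.

For $q\le1$ the function $v^q$ is subadditive, so $J_k(v^q)=0$. For $q>1$ the mean value theorem gives
\begin{equation}\label{mvt}
0\le(x+x')^q-x^q-x'^q\le q2^{q-1}x\,x'^{\,q-1},\qquad0<x\le x' .
\end{equation}
If $v\le v'$, then $K\le2K_0v^{-\alpha}v'^\beta$, and thus
\[
K\chi_{v^q}\le Cv^{1-\alpha}v'^{\,q-1+\beta}\le Cm(\eta)(1+v'^q).
\]
By symmetry, $J_k(v^q)\le CA(A+\pr{g_k}{v^q})$, which is \eqref{Jbound}.

Finally, let $p\ge2$ and $\pr{f_{\rm in}}{a^p+v^p+v^{-p}}<\infty$, and put $u:=\max\{v,v^{-1}\}$. We have $K\le2K_0u(v)u(v')$ and $u\le u^{p-1}$. By \eqref{mvt} and two applications of H\"older's inequality,
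\[
J_k(a^p)\le C\pr{g_k}{a\,u^{p-1}}\pr{g_k}{a^{p-1}u}\le C\pr{g_k}{u^p}\pr{g_k}{a^p}.
\]
The factor $\pr{g_k}{u^p}$ is bounded for $kh\le T$ by the cases $q=\pm p$. This proves \eqref{Jbound} for $a^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propconc}]
(i) For $\varphi\in C^1_c(\Q)$, this is \eqref{weak} with a cut-off in time equal to $1$ on $[0,T]$. In general, take $\theta\in C^1_c(\mathbb R)$ equal to $1$ near $0$, and let
\[
\varphi_n:=\varphi\cdot\theta(n^{-1}\log a)\,\theta(n^{-1}\log v)\in C^1_c(\Q).
\]
Then $\varphi_n\to\varphi$ and $a\partial_a\varphi_n\to a\partial_a\varphi$ pointwise and boundedly on $S$. Since $0\le b\le ar$ on $S$ and $K\le2K_0mm'$, assumption \eqref{hyp} allows us to let $n\to\infty$ by dominated convergence.

(ii) On $S$ we have $0\le\psi<1$, $a\partial_a\psi=1-\psi$ and $b=ar\psi$. By (i), the function $y(t):=\pr{f_\epsilon(t)}\psi$ is absolutely continuous, and for almost every $t$,
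\[
y'=\pr{\KK[f_\epsilon]}\psi-\frac1\epsilon\pr{f_\epsilon}{r(1-\psi)\psi}
\le L-\frac{\kappa_M}\epsilon\int_{S_M}\psi\,\der f_\epsilon
\le L-\frac{\kappa_M}\epsilon\Big(y-\frac AM\Big).
\]
Here we used Lemma \ref{lemX}(iii) and \eqref{tight}. Since $y(0)\le A$, integrating this inequality gives \eqref{conc}. For the last assertion, let $\epsilon\to0$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlimit}]
Let $P(a,v):=(c_0v^{2/3},v)$. Since $m\circ P\le m$ on $S$, we have $P_\#f_\epsilon(t)\in X_A$. Let $\varphi\in C^1_c(\Q)$. The function $\varphi\circ P$ does not depend on $a$, so \eqref{weak2} shows that
\[
t\mapsto\pr{P_\#f_\epsilon(t)}\varphi=\pr{f_\epsilon(t)}{\varphi\circ P}
\]
is Lipschitz with constant $L\|\varphi\|$. By Lemma \ref{lemX}(ii), a subsequence of $P_\#f_\epsilon$ converges in $C([0,T];X_A)$. Call the limit $\overline f$, and let $F(t)$ be the volume marginal of $\overline f(t)$. As $P\circ P=P$, we have $\pr{\overline f(t)}\varphi=\pr{\overline f(t)}{\varphi\circ P}$ for all $\varphi\in C_b(S)$, which is \eqref{dirac}.

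It remains to compare $f_\epsilon$ with $P_\#f_\epsilon$. The function $\partial_a\psi$ is continuous and positive, and the functions $\varphi_j$ defining $d$ have compact support. Hence $|\partial_a\varphi_j|\le C_j\partial_a\psi$ for some constants $C_j$. Integrating in the area variable from $c_0v^{2/3}$ to $a$, we get $|\varphi_j-\varphi_j\circ P|\le C_j\psi$ on $S$. Therefore
\[
d\big(f_\epsilon(t),P_\#f_\epsilon(t)\big)\le\sum_{j\ge1}2^{-j}\min\big\{C_j\pr{f_\epsilon(t)}\psi,\,2A\big\}.
\]
By Proposition \ref{propconc}(ii), the right-hand side tends to $0$ uniformly on $[\tau,T]$.
\end{proof}

\subsection{Reduction to Smoluchowski's equation}\label{secreduction}

Since the coagulation term is continuous on $X_A$, we can pass to the limit in it directly.

\begin{proof}[Proof of Theorem \ref{thmsmol}]
Let $\phi\in C_b((0,\infty))$, viewed as a function of $(a,v)$ which depends only on $v$. Then $\phi\circ P=\phi$, so for every $t\in[0,T]$,
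\[
\pr{f_\epsilon(t)}\phi=\pr{P_\#f_\epsilon(t)}\phi\longrightarrow\pr{F(t)}\phi .
\]
At $t=0$ this identifies $F(0)$. It also proves the convergence of $F_\epsilon(t)$, because
\[
|\pr{F_\epsilon(t)}\phi-\pr{f_\epsilon(t)}\phi|\le\|\phi\|\,f_\epsilon(t)(\{a>\epsilon^{-2}\})\le A\epsilon^2\|\phi\| .
\]
If $\phi$ is also of class $C^1$, then \eqref{weak2} reads
\[
\pr{f_\epsilon(t)}\phi=\pr{F(0)}\phi+\int_0^t\pr{\KK[f_\epsilon(s)]}\phi\,\der s .
\]
By Lemma \ref{lemX}(iii) and Theorem \ref{thmlimit}, the integrand is bounded by $L\|\phi\|$ and converges to $\pr{\KK[\overline f(s)]}\phi$ for every $s\in(0,T]$. Dominated convergence and \eqref{dirac} give \eqref{smol}. A general $\phi$ is a bounded pointwise limit of $C^1$ functions, and \eqref{smol} extends to it by dominated convergence.
\end{proof}

\section{The case of negligible fusion}\label{secslow}

For $\Lambda\to\infty$, Lemma \ref{lemX} applies to the solutions themselves.

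\begin{proof}[Proof of Theorem \ref{thmslow}]
Let $\varphi\in C^1_c(\Q)$. By \eqref{weak} and \eqref{Gbound}, the functions $\pr{f_\Lambda(\cdot)}\varphi$ are Lipschitz on $[0,T]$, uniformly in $\Lambda>1$. Lemma \ref{lemX}(ii) provides the subsequence and the limit $\underline f$. The fusion term in \eqref{weak} is at most $TA\Lambda^{-1}\|b\,\partial_a\varphi\|$ in absolute value, and the coagulation term converges by Lemma \ref{lemX}(iii). This proves \eqref{pure} for $\varphi\in C^1_c(\Q)$. Bounded pointwise approximation extends it to $C_b(S)$.

If the moments $\pr{f_\Lambda(t)}{m^2}$ are uniformly bounded, so are those of $\underline f$, by lower semicontinuity. Take $\varphi=\min\{a,n\}$ or $\varphi=\min\{v,n\}$ in \eqref{pure}. Then $\chi_\varphi\to0$ pointwise as $n\to\infty$, and
\[
K|\chi_\varphi|\le2K_0\,mm'(m+m').
\]
Dominated convergence gives $\pr{\underline f(t)}a=\pr{f_{\rm in}}a$ and $\pr{\underline f(t)}v=\pr{f_{\rm in}}v$.
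\end{proof}

\end{document}
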